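# Every plane curve is Cremona equivalent to a free curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every reduced complex plane curve is Cremona equivalent to a free curve and to a nearly free curve, each with a single singular point. Under an explicit condition, polynomial automorphisms of the affine plane suffice to make the projective closure free or nearly free. It follows that irreducible free and nearly free curves exist with any prescribed normalization and, apart from one point, any prescribed singularities. They also exist with any genus and a single singular point having any prescribed number of branches.

## 1. Introduction

Let $D\subset\mathbb P^2$ be a reduced complex curve with Jacobian ideal $\mathfrak j$, and put $\mathcal N=\mathfrak j^{\rm sat}/\mathfrak j$. The *freeness defect* of $D$ is $\nu(D)=\max_i\dim\mathcal N_i$. The curve is *free* if $\nu(D)=0$ and *nearly free* if $\nu(D)=1$.

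### Previous results

Dimca and Sticlaru conjectured that irreducible free curves are rational and have at most two branches at each point. They conjectured the same for nearly free curves, with at most three branches [DS1]. Artal, Gorrochategui, Luengo and Melle-Hernández [AGLM] disproved these conjectures. For each odd $k\ge3$ they constructed irreducible free and nearly free curves of genus $(k-1)(k-2)/2$ with two singular points, each having $k$ branches. They also constructed nearly free curves of the same genus with $3k$ points of type $A_{k-1}$. The normalizations of these curves are abelian covers of $\mathbb P^1$ branched over three points.

Other work has realized all admissible exponents [DS2] and all Bourbaki degrees [ALS] by irreducible curves. Further examples come from rational parametrizations [BDS], from adding lines [DIPS], from pencils [DIMSV], and from Briançon-type polynomials [DS4]. Zhang [Z] recently proved that $\nu(D)\le\chi(\mathbb P^2\setminus D)$ for irreducible $D$. This settles the remaining Dimca–Sticlaru conjecture, that rational cuspidal curves are free or nearly free.

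The known constructions of irreducible free curves give special families. To my knowledge, it was not known which abstract curves, or which collections of singularities, can occur.

### New results

Two reduced curves are *Cremona equivalent* if one is the image of the other under a birational self-map of $\mathbb P^2$ that contracts none of its components.

**Theorem A.** *Let $D\subset\mathbb P^2$ be a reduced curve and let $\nu_0\ge0$ be an integer. Then $D$ is Cremona equivalent to a curve $D'$ with exactly one singular point and with $\nu(D')=\nu_0$. In particular, $D$ is Cremona equivalent to a free curve and to a nearly free curve.*

Call a squarefree $f\in\mathbb C[x,y]$ *balanced* if $\deg_yf=2a+1$ is odd and there is no nonzero pair $A,B\in\mathbb C[x,y]$ with
$$\deg_yA\le a-1,\qquad \deg_yB\le a,\qquad f\mid Af_x+Bf_y.$$
Lemma 6.1 gives a sufficient condition that can be checked on one vertical line.

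**Theorem B.** *Let $C=\{f=0\}\subset\mathbb A^2$ with $f$ balanced. There is a polynomial automorphism of $\mathbb A^2$ taking $C$ to a curve with free projective closure. There is another taking $C$ to a curve with nearly free projective closure. In both cases the closure has exactly one point at infinity, and this point is singular.*

**Theorem C.** *Let $S_1,\dots,S_t$, with $t\ge0$, be reduced singular plane curve germs. Each of the following sets of properties is realized by an irreducible free curve, and also by an irreducible nearly free curve.*

1. *The normalization is any prescribed smooth connected projective curve $\Gamma$. There are exactly $t+1$ singular points, and $t$ of them are analytically isomorphic to $S_1,\dots,S_t$.*
2. *The geometric genus is any prescribed $g\ge0$. There is exactly one singular point, and it has any prescribed number $r\ge1$ of branches.*
3. *There are exactly $t+1$ singular points. Of these, $t$ are analytically isomorphic to $S_1,\dots,S_t$, and the last is unibranch.*

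In particular, there are free unicuspidal curves of every genus, and free cuspidal curves with any positive number of cusps. Section 7 shows that the hypothesis of Theorem B and the extra point in Theorem C(1) cannot be dropped.

The proofs use triangular changes of coordinates. A shear along an approximate integral curve produces a logarithmic vector field of unusually small degree (§4). Given such a field, a birational substitution controls its affine zeros, and a second shear removes its zeros at infinity (§3). For Theorem B, the birational substitution is replaced by a descent on the number of jumping fibres (§5).

## 2. Preliminaries

We use two standard facts.

* For a reduced curve $D$ on a smooth surface $X$, the sheaf $T_X(-\log D)$ of vector fields tangent to $D$ is locally free of rank two, with determinant $\omega_X^{-1}(-D)$ [Sa].
* If $D\subset\mathbb P^2$ has degree $d$ and $\mathcal T=T_{\mathbb P^2}(-\log D)$, then $\mathcal N_{i+d}\cong H^1(\mathcal T(i))$ for all $i$ [Se, Prop. 2.1].

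The next lemma is also known; compare [DS3, §5] and [DIMSV].

**Lemma 2.1.** *If a section of $\mathcal T(e-1)$ has finite zero scheme $Z$ and $2e+1<d$, then $\nu(D)=\operatorname{length}Z$.*

*Proof.* The Koszul sequence
$$0\to\mathcal O\to\mathcal T(e-1)\to\mathcal I_Z(2e+1-d)\to0$$
gives $h^1(\mathcal T(e-1+i))\le h^1(\mathcal I_Z(2e+1-d+i))\le\operatorname{length}Z$ for all $i$. Both inequalities are equalities for $i=0$. ∎

### Affine vector fields

Let $R=\mathbb C[x,y]$ and $K=\mathbb C(x)$. Let $f\in R$ be squarefree and nonconstant, and put
$$C=\{f=0\},\qquad M=\{\theta\in\operatorname{Der}R:\theta(f)\in fR\}.$$
For rational vector fields $\theta_i=A_i\partial_x+B_i\partial_y$, set
$$\langle\theta_1,\theta_2\rangle=(A_1B_2-A_2B_1)/f.$$
By the first fact above, this restricts to a perfect pairing $M\times M\to R$. Hence
$$\text{a rational field }\theta\text{ lies in }M\iff\langle\theta,M\rangle\subset R.\tag{2.1}$$

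For $\theta\in M$, the ideal $I(\theta)=\langle\theta,M\rangle$ defines the zero scheme of $\theta$ as a section of $T_{\mathbb A^2}(-\log C)$. Put $\ell(\theta)=\dim R/I(\theta)$. By (2.1), dividing a nonzero $\theta\in M$ by the greatest common divisor of $I(\theta)$ gives an element of $M$ with finite $\ell$.

For $\theta=A\partial_x+B\partial_y$ define
$$w_y(\theta)=\max(\deg_yA,\ \deg_yB-1),\qquad w_x(\theta)=\max(\deg_xA-1,\ \deg_xB).$$
These are the pole orders of $\theta$ along $y=\infty$ and $x=\infty$ in the logarithmic frames $(\partial_x,y\partial_y)$ and $(x\partial_x,\partial_y)$.

The degree of an element of $K$ is the degree of its numerator minus that of its denominator. The *top part* of a polynomial or vector field is its homogeneous part of highest total degree.

### Projective closures

Let $\overline C\subset\mathbb P^2$ be the closure of $C$ in the coordinates currently in use. Let $d=\deg f$ and $\mathcal T=T_{\mathbb P^2}(-\log\overline C)$. Say that $\theta\in M$ has *order $\le e$* if
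$$\theta=\theta_0+h\,(x\partial_x+y\partial_y),$$
where $h$ and the coefficients of $\theta_0$ are polynomials of degree at most $e$. By the Euler sequence, these fields are exactly the sections of $\mathcal T(e-1)$.

If $\theta_1,\theta_2$ have orders $\le e_1,e_2$, their wedge product is a section of $\mathcal O(e_1+e_2+1-d)$. It is the homogenization of $\langle\theta_1,\theta_2\rangle$ in that degree.

### Shears

A *shear of degree $N$* replaces $(x,y)$ by $(x,Y)$, where $Y=y-p(x)$ and $p$ is monic of degree $N\ge2$. It preserves $M$, the pairing, and $w_y$.

Define the *$N$-degree* on $K[Y]$ by giving $h(x)Y^j$ the degree $\deg h+jN$. Then $y$ has $N$-degree $N$. Suppose a polynomial in $x,Y$ has $N$-degree $e$ and contains the monomial $x^e$. Then all its other monomials have total degree less than $e$.

Write $f=f_n(x)y^n+\cdots$, with $n=\deg_yf\ge1$. For large $N$ the preceding remark applies to $f$. So, in the coordinates $(x,Y)$,
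$$d=\deg f=\deg_xf=nN+\deg f_n,\quad\text{and the top part of $f$ is }cx^d,\ c\in\mathbb C^*.\tag{2.2}$$
In particular, $f$ has no nonconstant factor in $\mathbb C[Y]$. The only point of $\overline C$ at infinity is $[0:1:0]$, and it has multiplicity $d-n\ge2$.

## 3. Curves with a small vector field

Call a nonzero $\theta\in M$ *small* if $\deg_yf\ge2w_y(\theta)+3$.

**Proposition 3.1.** *Let $\theta\in M$ be small, with $\ell(\theta)<\infty$. For every large $N$ there is a shear of degree $N$ after which $\nu(\overline C)=\ell(\theta)$.*

*Proof.* Write $\theta=A\partial_x+B\partial_y$, $a=w_y(\theta)$ and $n=\deg_yf\ge 1$. We have $a\ge0$, since otherwise $f$ would divide $B(x)f_y\neq0$.

Since $\ell(\theta)<\infty$, there are monic polynomials $q(x),r(y)\in I(\theta)$. Use the shear given by $p=x^{N-\deg q}q$. In this proof, $O(1)$ and $O(N)$ refer to $N\to\infty$.

*The top part of $\theta$.* We have $\theta=A\partial_x+\widetilde B\partial_Y$ with $\widetilde B=B-p'A$. Let $\alpha(x)$ be the coefficient of $y^a$ in $A$, and $\beta(x)$ the coefficient of $y^{a+1}$ in $B$. Put $\kappa=\max(\deg\alpha-1,\deg\beta)$. Then
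$$\widetilde B=y^a(\beta y-\alpha p')+\bigl(\text{terms of $N$-degree}\le aN+O(1)\bigr).$$
For all but at most one $N$, the polynomial $\beta p-\alpha p'$ has degree $N+\kappa$. So for large $N$, the polynomial $\widetilde B$ has $N$-degree
$$e=(a+1)N+\kappa$$
and contains $x^e$. Also $\deg A\le aN+O(1)<e$. Thus $\theta$ has top part $c_1x^e\partial_Y$ with $c_1\neq0$, and it defines a section of $\mathcal T(e-1)$. By (2.2),
$$d-2e=(n-2a-2)N+O(1)\longrightarrow\infty.\tag{3.1}$$
By Lemma 2.1, it suffices to show that this section has no zero at infinity.

*No zeros at infinity.* Let $\rho$ be either $q(x)$ or $r(Y)$. Let $\rho_0$ be its top part, which is a power of $x$ or of $Y$ respectively.

There is $\theta_\rho=A_\rho\partial_x+B_\rho\partial_Y\in M$ with $\langle\theta,\theta_\rho\rangle=\rho$ and with coefficients of $N$-degree $O(N)$. Indeed, fix elements of $M$, independent of $N$, that pair with $\theta$ to give $q(x)$ and $r(y)$. Then use the identity $r(Y)=r(y)+qG$, where $G\in R$ has $N$-degree at most $N\deg r$.

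Divide $B_\rho$ by $\widetilde B$ as polynomials in $x$. The leading term $c_1x^e$ of $\widetilde B$ has maximal $N$-degree, so the division does not increase the $N$-degree. After subtracting a multiple of $\theta$ from $\theta_\rho$, we may therefore assume that $\deg_xB_\rho<e$ and $\deg_YB_\rho=O(1)$. Hence $\deg B_\rho\le e+O(1)$. By (3.1), for large $N$,
$$\deg B_\rho<d-e,\qquad\deg(AB_\rho)<d.$$

The identity $A_\rho\widetilde B=AB_\rho-\rho f$ now shows that $\theta_\rho$ has top part $c_2\rho_0x^{d-e}\partial_x$ with $c_2\ne0$. Consequently
$$\theta_\rho+(c_2/c_1)\,\rho_0\,x^{d-2e-1}Y\,\theta$$
has top part $c_2\rho_0x^{d-e-1}(x\partial_x+Y\partial_Y)$, and so has order $\le d-e-1+\deg\rho$. Its wedge product with $\theta$ is a section of $\mathcal O(\deg\rho)$ that restricts to $\pm\rho_0$ on the line at infinity.

The two choices of $\rho_0$ have no common zero on that line. So $\theta$ does not vanish there. ∎

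**Proposition 3.2.** *Suppose that $f$ has no nonconstant factor in $\mathbb C[x]$ and that $M$ contains a small field. Let $\nu_0\ge0$. Then there is a birational change of coordinates, contracting no component of $C$, that transforms $C$ into a smooth affine curve having a small field $\widetilde\theta$ with $\ell(\widetilde\theta)=\nu_0$.*

*Proof.* Let $\theta=A\partial_x+B\partial_y$ be small. After dividing by a polynomial, we may assume that $\ell(\theta)<\infty$. Then no $x-x_0$ divides both $A$ and $B$, because it does not divide $f$ and so would divide every element of $I(\theta)$. Also $A\ne0$. Otherwise $\gcd(f,f_y)=1$ would give $f\mid B$, contradicting smallness.

Let $\Sigma$ be the finite set of $x$-coordinates of the singular points of $C$ and of the zeros of $I(\theta)$. Replace $y$ by $y-\lambda_0-\lambda_1x$ with general $\lambda_0,\lambda_1$. Then
$$f(u,0)B(u,0)\ne0\ \text{ for }u\in\Sigma,\qquad f(x,0)A(x,0)\not\equiv0.$$
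Choose a set $\Sigma'$ of $\nu_0$ numbers $v\notin\Sigma$ with $f(v,0)A(v,0)\ne0$. Substitute
$$y=h(x)Y,\qquad h=\prod_{u\in\Sigma}(x-u)^2\prod_{v\in\Sigma'}(x-v).$$

This substitution is an isomorphism where $h\neq0$. The curve $f(x,hY)=0$ misses the lines $h=0$. Its equation is therefore squarefree, and the curve is smooth and is the birational transform of $C$.

The field
$$\widetilde\theta=h\theta=hA\,\partial_x+(B-h'YA)\,\partial_Y$$
is tangent to the new curve. It satisfies $w_Y(\widetilde\theta)\le w_y(\theta)$, so it is small. The ideal $I(\widetilde\theta)$ has no zeros where $h\ne0$. Along $h=0$ it is locally generated by the two coefficients of $\widetilde\theta$.

On $x=u\in\Sigma$, the field equals $B(u,0)\partial_Y\neq0$. On $x=v\in\Sigma'$ it has exactly one zero, at $Y=B(v,0)/(h'(v)A(v,0))$, and this zero is simple. Hence $\ell(\widetilde\theta)=\nu_0$. ∎

## 4. Balanced curves and the proof of Theorem A

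If $n=\deg_yf=2a+1$ is odd, then $f$ is balanced exactly when $M$ contains no small field. Suppose that $f$ is balanced. Put $M_K=M\otimes_{\mathbb C[x]}K$ and
$$V=\{\theta\in M_K:\ w_y(\theta)\le a\}.$$

The space $V$ is defined by $2a+1$ linear equations over $K$ in $2a+3$ unknowns, so $\dim V\ge2$. Send $\theta\in V$ to the pair formed by the coefficient of $y^a$ in $\theta(x)$ and the coefficient of $y^{a+1}$ in $\theta(y)$. This map $V\to K^2$ is injective because $f$ is balanced. Hence it is an isomorphism.

Let $\xi,\eta\in V$ correspond to $(1,0)$ and $(0,1)$. Their determinant is monic of degree $n$ in $y$ and is divisible by $f$ in $K[y]$. Therefore
$$\langle\xi,\eta\rangle=1/f_n,\qquad M_K=K[y]\xi\oplus K[y]\eta=V[y].\tag{4.1}$$

From now on, $O(x^i)$ denotes an element of $K$ or $K[Y]$ whose coefficients have degree at most $i$ in $x$. We extend total degree and top parts to $K[Y]$ by expanding at $x=\infty$.

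**Lemma 4.1.** *There is $N_0$ with the following property. Let $N\ge N_0$, let $\varphi\in K$ satisfy $\varphi=N/x+O(x^{-2})$, and put $\zeta=\xi+\varphi\eta$. Then there is a shear of degree $N$ after which (2.2) holds, together with the following.*

*(a) For $h_1,h_2\in K[Y]$,*
$$w_x(h_1\zeta+h_2\eta)=\max\bigl(\deg_xh_1+aN-1,\ \deg_xh_2+(a+1)N\bigr).$$

*(b) The top parts of $\zeta$ and $\eta$ are $x^{aN-1}(x\partial_x+NY\partial_Y)$ and $x^{(a+1)N}\partial_Y$.*

*Proof.* Let $c\ge0$ bound the degrees of all the coefficients in $K$ of $\xi$ and $\eta$. Take $N_0\ge c+2$ large enough for (2.2). Write $\zeta=A\partial_x+B\partial_y$. Then
$$A=y^a+\sum_{i<a}\alpha_iy^i,\qquad B=\varphi y^{a+1}+\sum_{i\le a}\beta_iy^i,\qquad\deg\alpha_i,\ \deg\beta_i\le c.$$
For a polynomial $P$ that is monic of degree $N$ in $x$, put
$$\Phi(P)=B(x,P)-P_xA(x,P)=P^a(\varphi P-P_x)+\sum_{i\le a}\beta_iP^i-P_x\sum_{i<a}\alpha_iP^i.$$
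Since $\varphi P-P_x=O(x^{N-2})$, we have $\Phi(P)=O(x^{(a+1)N-2})$.

Let $0\le j<N$, and let $u$ be a constant or the variable $Y$. We claim that
$$\Phi(P+ux^j)-\Phi(P)=(N-j)\,u\,x^{aN+j-1}+O(x^{aN+j-2}).\tag{4.2}$$
The main term comes from the change in the factor $\varphi P-P_x$. The change in the factor $P^a$ contributes degree at most $(a-1)N+j+(N-2)$. The changes in the last two terms have degree at most $(a-1)N+j+c$. Both bounds are at most $aN+j-2$, which proves (4.2).

Start with $P=x^N$. For $j=N-1,\dots,0$ in turn, use (4.2) with a suitable constant $u$ to remove the coefficient of $x^{aN+j-1}$ in $\Phi(P)$. This produces a monic $p\in\mathbb C[x]$ of degree $N$ with $\Phi(p)=O(x^{aN-2})$.

Put $Y=y-p$. Then $\zeta(Y)=\Phi(p+Y)$. Formula (4.2) with $j=0$ and $u=Y$ gives the estimate for $\zeta(Y)$ below. The other three estimates follow by direct substitution:
$$\begin{aligned}\zeta(x)&=x^{aN}+O(x^{aN-1}),&\zeta(Y)&=NYx^{aN-1}+O(x^{aN-2}),\\ \eta(x)&=O(x^{aN}),&\eta(Y)&=x^{(a+1)N}+O(x^{(a+1)N-1}).\end{aligned}$$
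In the frame $(x\partial_x,\partial_Y)$, the fields $x^{1-aN}\zeta$ and $x^{-(a+1)N}\eta$ therefore take the values $(1,NY)$ and $(0,1)$ at $x=\infty$. These are linearly independent, which proves (a).

The $N$-degrees of $\zeta(x),\eta(x),\zeta(Y),\eta(Y)$ are at most $aN$, $aN$, $(a+1)N-1$, $(a+1)N$ respectively. A term $h(x)Y^j$ of $N$-degree at most $W$ has total degree at most $W-j(N-1)$. So only the terms with $j=0$, and the term with $j=1$ in $\zeta(Y)$, can contribute to the top parts. The displayed estimates now give (b). ∎

**Proof of Theorem A.** Apply a quadratic transformation with general base points. Every component of the new curve has even degree, so none is a line. Choose coordinates in which $[0:1:0]$ is a smooth point of the curve. Its affine equation $f$ then has no nonconstant factor in $\mathbb C[x]$, and $\deg_yf=\deg f-1$ is odd.

If $f$ is not balanced, the hypotheses of Proposition 3.2 hold.

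If $f$ is balanced, choose $0\ne\delta\in\mathbb C[x]$ with $\delta\xi,\delta\eta\in M$. Apply Lemma 4.1 with $\varphi=N/x$, and put $\theta=x\delta\zeta\in M$. After the shear,
$$w_x(\theta)=aN+\deg\delta,\qquad\deg_xf=(2a+1)N+\deg f_n.$$
For large $N$, the field $\theta$ becomes small when we interchange the two coordinates. By (2.2), the hypotheses of Proposition 3.2 then hold.

In either case, apply Proposition 3.2 and then Proposition 3.1. The resulting projective curve has defect $\nu_0$. Its affine part is smooth, and its unique point at infinity is singular. ∎

## 5. Proof of Theorem B

Keep the notation of §4, with $f$ balanced.

### 5.1. A lattice and a numerical invariant

Let $X^\circ=\mathbb A^1_x\times\mathbb P^1_y$ and $E=\{y=\infty\}$. In this section $C$ also denotes its closure in the ruled surface under consideration. Put
$$\mathcal E=T_{X^\circ}(-\log(C+E))(aE).$$
The pairing identifies $\det\mathcal E$ with $\mathcal O$, because $\langle y^a\partial_x,y^{a+1}\partial_y\rangle=y^n/f$ is a unit at the generic point of $E$. The fields $\xi,\eta$ trivialize $\mathcal E$ on the generic fibre of $X^\circ\to\mathbb A^1$.

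It follows that $H^1(X^\circ,\mathcal E(-E))$ is a finitely generated torsion $\mathbb C[x]$-module. Set
$$J=\dim_{\mathbb C}H^1(X^\circ,\mathcal E(-E))<\infty.$$
This is the usual count, with multiplicities, of the fibres on which $\mathcal E$ is nontrivial.

Restriction to $E$ identifies $V$ with the space of rational sections of $\mathcal E|_E$. Let
$$\Lambda=H^0(E,\mathcal E|_E)\subset V.$$
This is a free $\mathbb C[x]$-module of rank two, and the pairing $\Lambda\times\Lambda\to\mathbb C[x]$ is perfect. Call an element of $\Lambda$ *primitive* if it is part of a basis. Shears do not change $V$, $\Lambda$ or $J$.

By (4.1), every nonzero $\theta\in M$ has a unique expansion
$$\theta=y^jt_0+y^{j-1}t_1+\cdots+t_j,\qquad t_i\in V,\quad t_0\ne0.\tag{5.1}$$
We put $t_i=0$ for $i>j$. Here $\theta$ is a section of $\mathcal E(jE)$, and $y^{-j}\theta$ restricts to $t_0$ on $E$. Thus $t_0\in\Lambda$.

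Conversely, every nonzero element of $\Lambda$ occurs as such a leading coefficient. This holds because $H^1(X^\circ,\mathcal E((j-1)E))=0$ for large $j$, by Serre vanishing.

**Lemma 5.1.** *There is $k_0$ such that, for all $k\ge k_0$ and all $N$, there is a primitive $s=s_1\xi+s_2\eta\in\Lambda$ with*
$$\deg s_1=k,\qquad s_2/s_1=N/x+O(x^{-2}).$$
*If $Q$ is a given nonzero quadratic form on the complex vector space $\Lambda$, then after increasing $k_0$ we may also require $Q(s)\ne0$.*

*Proof.* Fix a basis $v_1,v_2$ of $\Lambda$. Consider the finite-dimensional vector space
$$W=\{s\in\Lambda:\ \deg s_1\le k,\ \ \deg(s_2-Ns_1/x)\le k-2\}.$$
Any fixed element of $\Lambda$ lies in $W$ once $k$ is large, independently of $N$. So we may assume that $v_1,v_2\in W$ and that $Q|_W\ne0$.

For each $x_0\in\mathbb C$, the condition $s\in(x-x_0)\Lambda$ then has codimension two in $W$. Hence a general element of $W$ is primitive.

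Finally, write $x^k(\xi+N\eta/x)=h_1v_1+h_2v_2$ with $h_i\in K$, and replace each $h_i$ by its polynomial part. This changes the $(\xi,\eta)$-coordinates by rational functions whose degrees are bounded above independently of $k$ and $N$. For large $k$ we obtain an element of $W$ with $\deg s_1=k$. A general element of $W$ therefore has all the required properties. ∎

### 5.2. The descent

**Proposition 5.2.** *If $\Lambda\not\subset M$, then a suitable shear, followed by the interchange of the coordinates, gives coordinates in which $f$ is balanced and $J$ is strictly smaller.*

*Proof.* **Step 1: a quadratic form.** If $M\subset\Lambda[y]$, then $\langle\Lambda,M\rangle\subset R$, and (2.1) gives $\Lambda\subset M$. So some expansion (5.1) has a coefficient outside $\Lambda$. Let $\mu\ge1$ be the least index such that $t_\mu\notin\Lambda$ for some $\theta\in M$.

The rule $t_0\mapsto t_\mu$ defines a nonzero $\mathbb C[x]$-linear map
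$$\sigma:\Lambda\to V/\Lambda.$$
To see that it is well defined, take two elements of $M$ with the same $t_0$. Multiply them by powers of $y$ so that they have the same $j$, and apply the minimality of $\mu$ to their difference.

The map $\sigma$ can also be computed from expansions in powers of $Y=y-p(x)$, for any $p\in\mathbb C[x]$. Indeed, re-expansion changes $t_\mu$ only by a $\mathbb C[x]$-combination of $t_0,\dots,t_{\mu-1}\in\Lambda$.

Let $\theta,\theta'\in M$ have coefficients $t_i,t'_i$ and top exponents $j,j'$. The coefficient of $y^{j+j'-\mu}$ in $\langle\theta,\theta'\rangle\in R$ shows that
$$\langle t_0,t'_\mu\rangle+\langle t_\mu,t'_0\rangle\in\mathbb C[x].$$
Thus $(s,s')\mapsto\langle s,\sigma s'\rangle\in K/\mathbb C[x]$ is a symmetric $\mathbb C[x]$-bilinear form on $\Lambda$. It is nonzero, because $\sigma\neq0$ and the pairing on $\Lambda$ is perfect.

Let $\operatorname{res}:K/\mathbb C[x]\to\mathbb C$ extract the coefficient of $x^{-1}$ in the expansion at infinity. Every nonzero class has nonzero residue after multiplication by a suitable power of $x$. Hence
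$$Q(s)=\operatorname{res}\langle s,\sigma s\rangle$$
is a nonzero quadratic form on $\Lambda$.

**Step 2: the shear.** Take $k$ large and put $N=2k+1-\deg f_n$. Choose $s$ as in Lemma 5.1, with $Q(s)\ne0$. Apply Lemma 4.1 with $\varphi=s_2/s_1$, so that $s=s_1\zeta$. Put $b=aN+k$. In the coordinates $(x,Y)$,
$$\deg_xf=2b+1,\qquad w_x(s)=b-1.\tag{5.2}$$

**Step 3: $f$ is balanced after the interchange.** Suppose that $0\ne\theta\in M$ has $w_x(\theta)\le b-1$. Expand $\theta=\sum_iY^{j-i}t_i$ with $t_i\in V$ and $t_0\neq0$. By Lemma 4.1(a), $w_x(t_i)\le b-1$ for all $i$. The definition of the pairing gives
$$\deg\langle s,t_i\rangle\le w_x(s)+w_x(t_i)+1-\deg_xf\le-2.\tag{5.3}$$

Since $t_0\in\Lambda$, the function $\langle s,t_0\rangle$ is a polynomial, so it is zero. As $s$ is primitive, $t_0\in\mathbb C[x]s$. Comparing $w_x$ shows that $t_0\in\mathbb C^*s$, and we may assume that $t_0=s$. Now (5.3) gives $Q(s)=\operatorname{res}\langle s,t_\mu\rangle=0$, a contradiction.

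So $f$ is balanced in the coordinates $(Y,x)$. Let $J'$ be the corresponding invariant.

**Step 4: $J'<J$.** On $X=\mathbb P^1_x\times\mathbb P^1_Y$, let $E=\{Y=\infty\}$ and $F=\{x=\infty\}$. Put
$$\mathcal G=T_X(-\log(C+E+F))\bigl((a-1)E+(b-1)F\bigr).$$
Then $\det\mathcal G=\mathcal O(-2E-2F)$. By definition, $J=h^1(X\setminus F,\mathcal G)$ and $J'=h^1(X\setminus E,\mathcal G)$.

Let $\pi$ be either projection of $X$. On its generic fibre, $\mathcal G$ is $\mathcal O(-1)^2$. Thus $\pi_*\mathcal G=0$, and by the Leray spectral sequence $R^1\pi_*\mathcal G$ is a torsion sheaf of length $h^1(X,\mathcal G)$. By base change in top degree, its support corresponds to the fibres on which $\mathcal G$ has nonzero $H^1$. It therefore suffices to prove
$$H^1(F,\mathcal G|_F)=0,\qquad H^1(E,\mathcal G|_E)\ne0,$$
since these give $J'<h^1(X,\mathcal G)=J$.

Let $U$ be a small Zariski neighbourhood of $x=\infty$. Over $U\times\mathbb P^1$, the fields $x^{1-aN}\zeta$ and $x^{-(a+1)N}\eta$ are sections of $T_X(-\log(C+E+F))(aE)$. Their wedge product is
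$$x^{1-nN}(f/f_n)\,\partial_x\wedge\partial_Y.$$
It generates the determinant off $E\cup F$, and also at the generic points of $E$ and $F$. So it generates the determinant on all of $U\times\mathbb P^1$. Hence $\mathcal G|_F\cong\mathcal O(-1)^2$, which has no $H^1$.

By (5.2), the field $s$ is a rational section of $\mathcal G(E)$ that is regular near $F$. Its restriction to $E$ is nonzero, and is regular on $E\setminus F$ because $s\in\Lambda$. Since $\mathcal O(E)|_E$ is trivial, we get $H^0(\mathcal G|_E)\ne0$. The bundle $\mathcal G|_E$ has rank two and degree $-2$, so its Euler characteristic is zero. Therefore $H^1(\mathcal G|_E)\ne0$. ∎

### 5.3. End of the proof

Since $J$ is a nonnegative integer, finitely many applications of Proposition 5.2 lead to coordinates in which $f$ is balanced and $\Lambda\subset M$.

Fix $k\ge k_0$, and then take $N$ large. Choose $s$ by Lemma 5.1, and apply Lemma 4.1 with $\varphi=s_2/s_1$. Since $s$ is primitive, there is $t\in\Lambda$ with $\langle s,t\rangle=1$. Both $s$ and $t$ lie in $M$, so $\ell(s)=0$. Put
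$$e=aN+k,\qquad d=(2a+1)N+\deg f_n.$$
For large $N$ we have $d>2e+1$.

*The free model.* We have $w_x(s)=e-1$ and $\deg_xf=d$. So $s$ is small after the coordinates are interchanged. Proposition 3.1 gives a further shear after which the closure is free.

*The nearly free model.* We show that the closure in the coordinates $(x,Y)$ is already nearly free. Let $z$ be the homogenizing variable.

By (4.1), $t=hs+(f_n/s_1)\eta$ for some $h\in K$. After subtracting a polynomial multiple of $s$, we may assume that $\deg h<0$. By Lemma 4.1(b), the top parts of $s$ and $t$ are nonzero constant multiples of
$$x^{e-1}(x\partial_x+NY\partial_Y)\qquad\text{and}\qquad x^{d-e}\partial_Y.$$
Since $N\ne1$, there is $\lambda\in\mathbb C^*$ such that the top part of
$$t'=x^{d-2e+1}s+\lambda Yt$$
is a constant multiple of $x^{d-e}(x\partial_x+Y\partial_Y)$.

Thus $s$ has order $\le e$, while $t$ and $t'$ have order $\le d-e$. The products $s\wedge t$ and $s\wedge t'$ are the sections $z$ and $\lambda Y$ of $\mathcal O(1)$. So the zero scheme of $s\in H^0(\mathcal T(e-1))$ is contained in the reduced point $[1:0:0]$.

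This point is not on $\overline C$, by (2.2). The homogeneous vector field representing $s$ takes the value $(c,0,0)$ there, which is proportional to the Euler field. So $s$ does vanish at this point. Lemma 2.1 gives $\nu(\overline C)=1$.

In both cases the last coordinate change is a shear of large degree. The assertion about the point at infinity therefore follows from (2.2). ∎

## 6. Proof of Theorem C

**Lemma 6.1.** *Let $\deg_yf=n=2a+1$. Suppose that $f(x_0,y)$ has $n$ distinct real roots $y_1<\dots<y_n$. Suppose also that the slopes $dy/dx$ of $C$ at the points $(x_0,y_i)$ are $\gamma m_i$, where $\gamma\in\mathbb C^*$ and the $m_i$ are nonzero real numbers of alternating sign. Then $f$ is balanced.*

*Proof.* Otherwise there is $\theta\in M$ with $w_y(\theta)\le a-1$ whose coefficients are not both divisible by $x-x_0$. Restrict $\theta$ to $x=x_0$ and absorb the factor $\gamma$. This gives polynomials $A_0(y),B_0(y)$, not both zero, with
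$$\deg A_0\le a-1,\qquad\deg B_0\le a,\qquad B_0(y_i)=m_iA_0(y_i).$$
These linear equations are real, so we may take $A_0$ and $B_0$ real. If one of them were zero, the other would have $n$ roots and would be zero too. Hence $G=A_0B_0$ is nonzero, of degree at most $n-2$.

Lagrange interpolation gives
$$\sum_i\frac{G(y_i)}{\prod_{j\ne i}(y_i-y_j)}=0.$$
Since $G(y_i)=m_iA_0(y_i)^2$, all nonzero terms in this sum have the same sign. So $G$ has $n$ roots, a contradiction. ∎

**Removing points.** Let $f$ be irreducible and balanced. The substitution $y=y_0+(x-x_0)Y$ preserves $M_K$, $w_y$ and $\deg_yf$. The transformed irreducible curve is therefore balanced. We use two cases.

* **(R1)** If $f(x_0,y_0)\ne0$, the new curve is isomorphic to $C$ with all its points on $x=x_0$ removed.
* **(R2)** If $f(x_0,y_0)=0\ne f_y(x_0,y_0)$, the new equation is $f(x,y_0+(x-x_0)Y)/(x-x_0)$. It has degree one in $Y$ on the line $x=x_0$. The new curve is isomorphic to $C$ with all its points on that line removed, except $(x_0,y_0)$.

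Theorem B preserves the affine curve up to isomorphism and adds one singular point. The branches at that point are the places at infinity of the affine curve. So in each part of Theorem C it suffices to construct a suitable irreducible balanced affine curve.

**Proof of (1).** Parametrize the branches of $S_i$ by $(x_{ij}(u),y_{ij}(u))$. Let $\mathfrak m_i$ be the maximal ideal of the local ring of $S_i$. For large $L$, the ideal $\mathfrak m_i^2$ contains every element of the normalization that vanishes to order at least $L$ on all branches. Any pair of functions agreeing with the parametrization modulo $u^L$ therefore generates $\mathfrak m_i$. Such a pair parametrizes a germ isomorphic to $S_i$.

Choose distinct points $P_{ij}\in\Gamma$, each with a local parameter $u$. By Riemann–Roch, there is a rational function $x$ on $\Gamma$ with a single pole, of large odd order $n$, such that
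$$x\equiv i+x_{ij}(u)\pmod{u^L}\quad\text{at }P_{ij}.$$
Choose $x_0\in\mathbb C\setminus\{1,\dots,t\}$ whose fibre consists of $n$ distinct points $Q_1,\dots,Q_n$. Again by Riemann–Roch, choose a rational function $y$ such that:

* $y\equiv y_{ij}(u)\pmod{u^L}$ at $P_{ij}$;
* at the other points of the fibres $x^{-1}(i)$, $1\le i\le t$, it takes distinct finite nonzero values and $dy\ne0$;
* $y(Q_l)=l$ and $(dy/dx)(Q_l)=(-1)^l$ for $1\le l\le n$.

The last condition implies that $\mathbb C(x,y)=\mathbb C(\Gamma)$. The affine image $C$ of $(x,y)$ thus has an irreducible equation of degree $n$ in $y$. It is balanced by Lemma 6.1.

The only singular point of $C$ on the line $x=i$ is $(i,0)$, and it has type $S_i$. Remove all the other singular points by (R1), and apply Theorem B. ∎

**Proof of (2).** For $r=1$, take $f=P(y)-x^2$, where $P$ is real of degree $2g+1$ with simple real roots. This curve is smooth and irreducible, has genus $g$, and has one place at infinity. Lemma 6.1 applies at any small real $x_0\ne0$, since the slopes there are $2x_0/P'(y_i)$.

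For $r\ge2$, put $(m,j)=(g+1,1)$ if $3\nmid g+1$, and $(m,j)=(g+2,3)$ otherwise. Let $h(x)$ have degree $m-j$ and simple nonzero roots. Take
$$f=y^3-3y-\rho(x),\qquad\rho=2+\varepsilon x^jh(x).$$
For general $\varepsilon$, both $\rho$ and $\rho+2$ have simple roots. Lemma 6.1 applies at any root of $\rho$, so $f$ is balanced.

Since $3\nmid m$, the curve is irreducible and has one place at infinity. It is smooth, except for an ordinary cusp at $(0,-1)$ when $j=3$.

On the normalization, the triple cover $x$ is totally ramified at infinity. It is simply ramified over the $m$ roots of $\rho+2$ and over the $m-j+1$ distinct roots of $\rho-2$. By Riemann–Hurwitz, the genus is $m-(j+1)/2=g$.

The line $x=0$ meets the curve at $(0,2)$ and $(0,-1)$, and each of these points carries one place. Applying (R2) at $(0,2)$ gives a smooth curve with two places at infinity. Applying (R1) at $(0,0)$ instead gives a smooth curve with three. Each further application of (R2), at a general point, adds two places at infinity. This realizes every $r\ge2$, and Theorem B finishes the proof. ∎

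**Proof of (3).** Let $g_i(x,y)$ be a local equation of $S_i$. By finite determinacy, there is $L$ such that terms of order at least $L$ do not affect the analytic type of any $g_i$. Put $H=\prod_{i=1}^t(x-i)^L$. Choose an odd $n>(t+1)L+2$ and a monic polynomial $P(y)$ of degree $n$ with simple real roots.

By the Chinese remainder theorem, there is $G$ with $\deg_xG<tL$ and $\deg_yG<L$ such that
$$f=P(y)+x+x^{n+1}+x^2\bigl(G+\lambda_1H+\lambda_2y^L\bigr)$$
is congruent to $g_i(x-i,y)$ modulo $((x-i)^L,y^L)$, for every $i$ and all $\lambda_1,\lambda_2\in\mathbb C$.

Take $\lambda_1,\lambda_2$ general. By Bertini's theorem, the curve is smooth away from the points $(i,0)$ and the line $x=0$. On that line $f_x=1$. So the curve is smooth there as well, and Lemma 6.1 shows that $f$ is balanced.

The projective closure has only one point at infinity. Its local equation there has the form $z+x^{n+1}+z^2(\cdots)$, so this point is smooth. Hence the curve is irreducible and has one place at infinity. Apply Theorem B. ∎

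## 7. Sharpness

**The extra point in Theorem C(1) is necessary.** A free or nearly free curve of degree $d$ has total Tjurina number
$$\tau=(d-1)^2-d_1(d-1-d_1)-\nu,$$
where $d_1$ is its smallest exponent; see [AGLM, §2]. Hence $\tau\ge\frac34(d-1)^2-1$. Prescribing all the singularities would therefore bound the degree, and with it the genus.

**Theorem B fails for arbitrary $f$, even if $C$ is smooth and irreducible.** Let $q(x)$ be squarefree of degree $m\ge1$, and take
$$f=q^2y^3-1,\qquad\theta=3q\,\partial_x-2q'y\,\partial_y.$$
Then $\theta(f)=0$ and $\ell(\theta)=m$.

The area form identifies $\theta$ with the 1-form $3q\,dy+2y\,dq$, and polynomial automorphisms preserve the area form up to a constant. Compute degrees in any polynomial coordinate system. The least order $e$ of $\theta$ is at most $\deg q+\deg y-1$, while $d=2\deg q+3\deg y$. So $2e+1<d$.

By the minimality of $e$, the corresponding section of $\mathcal T(e-1)$ does not vanish identically on the line at infinity. Its zero scheme is therefore finite. Lemma 2.1 gives $\nu(\overline C)\ge m$ in every polynomial coordinate system.
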